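\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\BEM}{\mathrm{BEM}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
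\numberwithin{equation}{section}

\title[Ward identities and topological recursion for torus knots]{Ward identities and topological recursion for the extended Ooguri--Vafa partition function of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dunin-Barkowski, Kazarian, Popolitov, Shadrin, and Sleptsov that topological recursion on the Brini--Eynard--Mari\~no curve computes the extended Ooguri--Vafa partition function of a torus knot. The partition function is the unique solution of a system of linear equations. We show that, for the differentials produced by the recursion, these equations are instances of the residue theorem on $\C P^1$.

The argument needs neither quasi-polynomiality, nor closed formulas for the $n$-point functions, nor $x$--$y$ duality.
\end{abstract}

\maketitle

\tableofcontents

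\section{Introduction}

Brini, Eynard, and Mari\~no~\cite{BEM} attached a rational spectral curve to the torus knot $T[Q,P]$ and proposed that topological recursion~\cite{EO} on this curve computes the colored HOMFLY-PT polynomials of the knot. Borot, Eynard, and Orantin~\cite{BEO} proved this by matrix model methods. The knot invariants account for only some of the expansion coefficients of the differentials $\omega_{g,n}$. It was conjectured in~\cite{DPSS} that the full expansions are the $n$-point functions of the \emph{extended Ooguri--Vafa partition function} $Z^{\ext}$, and this is the main theorem of Dunin-Barkowski, Kazarian, Popolitov, Shadrin, and Sleptsov~\cite{DKPSS}.

Hock and Shadrin~\cite{HS}, who recently applied this theorem to augmentation curves, list three proofs of it. The original one combines the quasi-polynomiality theorem of~\cite{DPSS} with a derivation of the quadratic loop equation from a cut-and-join equation of infinite order. The second one~\cite{BDKS2} starts from closed formulas for the $n$-point functions as sums over graphs~\cite{BDKS1}, deduces the loop equations, and shows that the unwanted poles of these formulas cancel. The third one~\cite{ABDKS3} is an application of symplectic duality. It rests on the $x$--$y$ swap theorem~\cite{ABDKS1} and its extension to logarithmic topological recursion~\cite{Hock,ABDKS2}. Each of these proofs has to turn the power series defined by $Z^{\ext}$ into rational functions on the curve and to control their poles.

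We go in the opposite direction, where this problem does not arise. The differentials produced by the recursion are rational and satisfy the loop equations from the start. We collect their expansions in a partition function $Z^{\TR}$ and verify the linear equations
\begin{equation}\label{eq:intro}
e^{f\hbar\cF_2}\,k\frac{\partial}{\partial p_k}\,e^{-f\hbar\cF_2}\,Z=\frac{A^k-A^{-k}}{e^{k\hbar/2}-e^{-k\hbar/2}}\,Z,\qquad k\geq1,\quad f=P/Q,
\end{equation}
which merely restate the definition of $Z^{\ext}$ (the notation is explained in Section~\ref{sec:statement}). To do so we write down a rational $1$-form. Its residues near $z=0$ give the left hand side of~\eqref{eq:intro}, its residues at $z=A^{\pm1}$ give the right hand side, and its residues at the critical points vanish. In particular, the denominator in~\eqref{eq:intro} is produced by the curve, through the expansion of $\omega_{0,2}$ at a logarithmic singularity.

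Only two general facts are quoted without proof: the bosonization formula~\eqref{eq:bosonization} and the basic properties of topological recursion in Proposition~\ref{prop:standard}. No earlier result on $Z^{\ext}$ or on Hurwitz numbers is used.

Several ingredients have a history. The idea of determining a partition function from $W_{1+\infty}$ Ward identities, obtained by moving a contour between the punctures of a curve, is due to Aganagic, Dijkgraaf, Klemm, Mari\~no, and Vafa~\cite{ADKMV}, who argue on physical grounds; see also~\cite{DMP}. The correlators of the vertex operator $V$ below are disconnected versions of series that are central to~\cite{BDKS2,ABDKS1}, and the cancellation that makes our $1$-form rational is also used in~\cite{DKPSS,BDKS1}. Proposition~\ref{prop:regular} is a form of the higher loop equations, which were derived from the linear and quadratic ones in~\cite{DKPS}. We reprove it in a few lines, using a vertex algebra principle familiar from the work of Bakalov and Milanov~\cite{BM} and a differential equation of Belavin--Polyakov--Zamolodchikov type~\cite{BPZ}. What is new here, as far as we know, is the derivation of~\eqref{eq:intro} from topological recursion and the resulting proof of the theorem.

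\subsection{Organization of the paper}
In Section~\ref{sec:statement} we give the definitions, state the theorem in both of the forms found in~\cite{DKPSS}, and reduce it to the Ward identities~\eqref{eq:intro}. Section~\ref{sec:local} contains the local argument at a critical point. In Section~\ref{sec:ward} we compute the remaining residues and prove the Ward identities.

\section{The partition function and the spectral curve}\label{sec:statement}

This section introduces the two objects to be compared and proves the main theorem modulo Theorem~\ref{thm:ward}. Throughout, $f\coloneqq P/Q\neq0$, $\zeta(t)\coloneqq e^{t/2}-e^{-t/2}$, $\set{n}\coloneqq\{1,\dots,n\}$, and $z_I\coloneqq(z_i)_{i\in I}$. Analytic statements about formal series are meant coefficient by coefficient.

\subsection{Fock space formalism}
Let $\cV=\C((\hbar))[[p_1,p_2,\dots]]$, and put $\alpha_j=j\,\partial/\partial p_j$ and $\alpha_{-j}=p_j$ for $j\geq1$. We write $\langle0|$ for evaluation at $p=0$. The boson--fermion correspondence identifies $\cV$ with the completed semi-infinite wedge space of charge zero, on which the matrix units $E_{\ell',\ell}$, $\ell,\ell'\in\Z+\frac12$, act. Following~\cite{OP}, put
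\begin{equation}
\cF_2=\sum_\ell\frac{\ell^2}{2}E_{\ell,\ell},\qquad
\cE_k(s)=\sum_\ell e^{s(\ell-k/2)}E_{\ell-k,\ell},\quad k\geq1,
\end{equation}
so that $\cE_k(0)=\alpha_k$. The operator $\cF_2$ multiplies the Schur function $s_\lambda$ by the sum $\kappa_\lambda$ of the contents of $\lambda$. The vertex operator formula for the matrix units~\cite[Chapter~14]{Kac} reads
\begin{equation}\label{eq:bosonization}
\cE_k(s)=[X^k]\,\frac{\Gamma(X,s)}{\zeta(s)},\qquad
\Gamma(X,s)\coloneqq\exp\Big(\sum_{j\geq1}\frac{\zeta(js)}{j}\alpha_{-j}X^{-j}\Big)\exp\Big(\sum_{j\geq1}\frac{\zeta(js)}{j}\alpha_{j}X^{j}\Big).
\end{equation}

\subsection{Extended Ooguri--Vafa partition function}
In the Schur basis, the definition given in~\cite{DPSS,DKPSS} takes the following form. Our $p_j$ is denoted by $\tilde p_j$ in~\cite{DKPSS}.

\begin{definition}
Let $p_j^*\coloneqq(A^j-A^{-j})/\zeta(j\hbar)$. The extended Ooguri--Vafa partition function and its $n$-point functions are
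\begin{align}
Z^{\ext}&\coloneqq\sum_\lambda s_\lambda(p^*)\,e^{f\hbar\kappa_\lambda}s_\lambda(p)=e^{f\hbar\cF_2}\exp\Big(\sum_{j\geq1}\frac{p_j^*p_j}{j}\Big),\\
H_{g,n}&\coloneqq[\hbar^{2g-2+n}]\sum_{\mu_1,\dots,\mu_n\geq1}\frac{\partial^n\log Z^{\ext}}{\partial p_{\mu_1}\cdots\partial p_{\mu_n}}\bigg|_{p=0}X_1^{\mu_1}\cdots X_n^{\mu_n}.
\end{align}
\end{definition}

\begin{lemma}\label{lem:unique}
If $Z\in\cV$ has constant term $1$ and $\cE_k(-kf\hbar)Z=p_k^*Z$ for all $k\geq1$, then $Z=Z^{\ext}$.
\end{lemma}

\begin{proof}
Since $[\cF_2,E_{\ell-k,\ell}]=-k(\ell-\frac k2)E_{\ell-k,\ell}$, we have $\cE_k(-kf\hbar)=e^{f\hbar\cF_2}\alpha_ke^{-f\hbar\cF_2}$. So $Z'=e^{-f\hbar\cF_2}Z$ has constant term $1$ and satisfies $k\,\partial Z'/\partial p_k=p_k^*Z'$ for all $k$. Hence $Z'=\exp(\sum_jp_j^*p_j/j)$.
\end{proof}

\subsection{Topological recursion}

\subsubsection{The curve and the recursion}
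Fix $A\in\C\setminus\{0,1,-1\}$. Let $\Sigma$ be $\C P^1$ cut along an arc from $A$ to $A^{-1}$, and put
\begin{equation}
y=\log\frac{1-A^{-1}z}{1-Az},\qquad X=ze^{-fy},\qquad x=\log X,\qquad B=\frac{dz_1dz_2}{(z_1-z_2)^2},
\end{equation}
with $y(0)=0$. The form
\begin{equation}
dx=\frac{z^2-\big((1+f)A+(1-f)A^{-1}\big)z+1}{z(z-A)(z-A^{-1})}\,dz
\end{equation}
has simple poles at $0,\infty,A,A^{-1}$, with residues $1,-1,-f,f$, respectively. As the recursion requires, we assume that its two zeros are distinct. The cut is chosen to avoid them and the origin.

For a zero $b$ of $dx$, let $\sigma$ be the local involution near $b$ that preserves $x$. Set $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and, for $2g-1+n>0$,
\begin{multline}\label{eq:TR}
\omega_{g,n+1}(z_0,z_{\set n})=\frac12\sum_b\Res_{w=b}\frac{\int_w^{\sigma w}B(\cdot,z_0)}{\omega_{0,1}(\sigma w)-\omega_{0,1}(w)}\Big[\omega_{g-1,n+2}(w,\sigma w,z_{\set n})\\
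+\sum_{\substack{g_1+g_2=g,\ I_1\sqcup I_2=\set n\\ (g_i,|I_i|)\neq(0,0)}}\omega_{g_1,|I_1|+1}(w,z_{I_1})\,\omega_{g_2,|I_2|+1}(\sigma w,z_{I_2})\Big].
\end{multline}
In this paper $\omega_{g,n}$ always denotes the output of~\eqref{eq:TR}.

\begin{notation}
We put $D\coloneqq d/dx$, $W_{g,n}\coloneqq\omega_{g,n}/\prod_{i=1}^n dx(z_i)$, and $W_n\coloneqq\sum_{g\geq0}\hbar^{2g-2+n}W_{g,n}$.
\end{notation}

The following properties are general consequences of~\eqref{eq:TR} and do not depend on the particular functions $x$ and $y$.

\begin{proposition}[{\cite{EO}, \cite{BEO}, \cite[Theorem~2.2]{BS}}]\label{prop:standard}
The $\omega_{g,n}$ are symmetric. For $2g-2+n>0$ they are rational differentials on $(\C P^1)^n$, with poles only where some $z_i$ is a zero of $dx$. For every zero $b$ of $dx$ and every $n\geq0$, the expressions
\begin{gather}
W_{n+1}(w,z_{\set n})+W_{n+1}(\sigma w,z_{\set n}),\label{eq:LLE}\\
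W_{n+2}(w,\sigma w,z_{\set n})+\sum_{I_1\sqcup I_2=\set n}W_{|I_1|+1}(w,z_{I_1})\,W_{|I_2|+1}(\sigma w,z_{I_2})\label{eq:QLE}
\end{gather}
have no pole along $w=b$ (the linear and quadratic loop equations).
\end{proposition}

\subsubsection{Main theorem}
The function $X$ is a local coordinate at $z=0$. We write $X_i=X(z_i)$.

\begin{theorem}[\cite{DKPSS}]\label{thm:main}
For all $g\geq0$ and $n\geq1$, the Taylor expansion of
\begin{equation}\label{eq:main}
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}
\end{equation}
at $z_1=\dots=z_n=0$ in the coordinates $X_1,\dots,X_n$ equals $d_1\cdots d_nH_{g,n}$.
\end{theorem}

\begin{remark}
In~\cite{DKPSS} it is also assumed that $|b|\neq|A|^{\pm1}$ for both zeros $b$ of $dx$. We do not need this.
\end{remark}

\subsection{Reformulation in the Brini--Eynard--Mari\~no coordinates}
Fix a value of $A^f$ and integers $\gamma,\delta$ with $Q\delta-P\gamma=1$. The data of~\cite{BEM}, in the conventions of~\cite{DKPSS}, are $B=dU_1dU_2/(U_1-U_2)^2$ and $\omega_{0,1}^{\BEM}=y^{\BEM}\,d\log X^{\BEM}$, where
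\begin{equation}
\Lambda=U\Big(\frac{1-A^{f+1}U}{1-A^{f-1}U}\Big)^{f},\qquad X^{\BEM}=\Lambda^{-Q},\qquad y^{\BEM}=\gamma\log U+\delta\log\frac{1-A^{f+1}U}{1-A^{f-1}U},
\end{equation}
and $\Lambda\sim A^{2f}U$ at $U=\infty$. Define $\bar p_{j/Q}$ by $p_j=QA^{jf}\bar p_{j/Q}$, and let $C^{(g)}_{\mu_1\dots\mu_n}$ be the coefficient of $\hbar^{2g-2+n}$ in $\partial^n\log Z^{\ext}/\partial\bar p_{\mu_1/Q}\cdots\partial\bar p_{\mu_n/Q}$ at $\bar p=0$.

\begin{corollary}
For $2g-2+n\geq0$, the differentials produced by topological recursion from these data expand at $U_i=\infty$ as $Q^{-n}\sum_\mu C^{(g)}_{\mu_1\dots\mu_n}\prod_id(\Lambda_i^{-\mu_i})$, after the usual subtraction of $d\Lambda_1d\Lambda_2/(\Lambda_1-\Lambda_2)^2$ for $(g,n)=(0,2)$.
\end{corollary}

\begin{proof}
The substitution $U=A^{-f}z^{-1}$ preserves $B$ and turns $(1-A^{f+1}U)/(1-A^{f-1}U)$ into $A^2e^y$. Thus $\Lambda=A^f/X$, $d\log X^{\BEM}=Q\,dx$, and $y^{\BEM}=y/Q-\gamma x+\mathrm{const}$. So $\omega_{0,1}^{\BEM}-y\,dx$ is $\sigma$-invariant, and the recursion~\eqref{eq:TR} is unchanged. The stated series is $d_1\cdots d_nH_{g,n}$ at $X_i=A^f/\Lambda_i$, and the subtracted term is the one in~\eqref{eq:main}.
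\end{proof}

\subsection{Proof of the main theorem}
The differential~\eqref{eq:main} is symmetric and holomorphic at the origin; for $(g,n)=(0,1)$ this uses $y(0)=0$. Write its expansion as $\sum_{\mu_i\geq1}h_{g;\mu}\prod_id(X_i^{\mu_i})$, and define
\begin{equation}\label{eq:ZTR}
Z^{\TR}\coloneqq\exp\Big(\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\geq1}h_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n}\Big)\in\cV.
\end{equation}

\begin{theorem}[Ward identities]\label{thm:ward}
For every $k\geq1$ we have $\cE_k(-kf\hbar)Z^{\TR}=p_k^*Z^{\TR}$.
\end{theorem}

Together with Lemma~\ref{lem:unique} this gives $Z^{\TR}=Z^{\ext}$, which is Theorem~\ref{thm:main}. It remains to prove Theorem~\ref{thm:ward}.

\section{Vertex operator and loop equations}\label{sec:local}

In this section we define an analog $V$ of the operator $\Gamma$ on the spectral curve and show that it contributes no residues at the zeros of $dx$. Only Proposition~\ref{prop:standard} is used.

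\subsection{Correlators}
With $J$ a formal symbol, put $\langle1\rangle\coloneqq1$ and
\begin{equation}\label{eq:moments}
\langle J(w_1)\cdots J(w_m)\rangle\coloneqq\sum_\pi\prod_{I\in\pi}W_{|I|}(w_I),
\end{equation}
where $\pi$ runs over the set partitions of $\set m$. Some of the factors may be gathered in groups ${:}\cdots{:}$. This means that $W_2(w_i,w_j)$ is replaced by
\begin{equation}
W_2^{\reg}(w_i,w_j)\coloneqq W_2(w_i,w_j)-\frac1{(x(w_i)-x(w_j))^2}
\end{equation}
whenever $w_i$ and $w_j$ belong to the same group. If $x$ is a local coordinate at $z$, then $W_2^{\reg}$ is holomorphic at $(z,z)$. So for a monomial $R=J^{(j_1)}\cdots J^{(j_m)}$ in $\C[J,J',J'',\dots]$ we may define, inside any correlator,
\begin{equation}
R(z)\coloneqq D_{w_1}^{j_1}\cdots D_{w_m}^{j_m}\,{:}J(w_1)\cdots J(w_m){:}\,\big|_{w_1=\dots=w_m=z},
\end{equation}
and extend this by linearity. The derivation $J^{(j)}\mapsto J^{(j+1)}$ corresponds to applying $D$ in the variable $z$, and we denote it by $D$ as well.

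\begin{definition}
The \emph{vertex operator} is the power series in $s$
\begin{equation}
V\coloneqq\exp\Big(\frac{\zeta(sD)}{D}J\Big)=\exp\Big(sJ+\frac{s^3}{24}J''+\cdots\Big).
\end{equation}
\end{definition}

\begin{notation}
We write $\bJ$ for a product $J(z_1)\cdots J(z_n)$, where $n\geq0$ and the $z_i\in\Sigma$ are distinct and are not zeros of $dx$.
\end{notation}

\subsection{Regular polynomials}
Fix a zero $b$ of $dx$ and let $z\neq b$ be close to $b$. To treat both sheets at once, we use the ring $\cA=\C[J_1^{(j)},J_2^{(j)}:j\geq0]$. If $R=R_1R_2$, where $R_i$ involves only the $J_i^{(j)}$, then $R(z)$ stands for the product of two groups $R_1(z)R_2(\sigma z)$.

Let $w$ be close to $z$ and put $t=x(w)-x(z)$. Then, as Laurent series in $t$ inside any correlator,
\begin{equation}\label{eq:OPE}
J(w)R(z)=(\sJ_1(t)R)(z),\quad J(\sigma w)R(z)=(\sJ_2(t)R)(z),\quad J(w)J(\sigma w)R(z)=(\sJ_1(t)\sJ_2(t)R)(z),
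\end{equation}
where
\begin{equation}
\sJ_i(t)\coloneqq\sum_{j\geq0}\Big(\frac{t^j}{j!}J_i^{(j)}+\frac{(j+1)!}{t^{j+2}}\frac{\partial}{\partial J_i^{(j)}}\Big).
\end{equation}
Indeed, when $J(w)$ is moved into the group at $z$, one has to add back the term $D_z^j(x(w)-x(z))^{-2}=(j+1)!\,t^{-j-2}$ in place of each factor $J_1^{(j)}$. Once inside the group, $J(w)$ is expanded by Taylor's formula. The same applies to $J(\sigma w)$ and the group at $\sigma z$.

\begin{definition}
A polynomial $R\in\cA$ is \emph{regular} if, for every $\bJ$, the correlator $\langle R(z)\bJ\rangle$ is a holomorphic function of $x(z)$ near $z=b$.
\end{definition}

\begin{lemma}\label{lem:closure}
The regular polynomials form a vector space that contains $1$. It is preserved by $D$ and by all coefficients of the series $\sJ_1(t)+\sJ_2(t)$ and $\sJ_1(t)\sJ_2(t)$.
\end{lemma}

\begin{proof}
Only the claim about the two series needs proof. Let $R$ be regular, let $E(w)$ be either $J(w)+J(\sigma w)$ or $J(w)J(\sigma w)$, and let $F(w,z)$ be the coefficient of a power of $\hbar$ in $\langle E(w)R(z)\bJ\rangle$. This function is meromorphic near $(b,b)$ and $\sigma$-invariant in $w$. Its poles can lie only along $z=b$, $w=b$, and $x(w)=x(z)$.

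Apply the regularity of $R$ with $w$ and $\sigma w$ counted among the $z_i$. It shows that $F$ is $\sigma$-invariant in $z$ and has no pole along $z=b$.

Next, sort the partitions in~\eqref{eq:moments} by the set of other variables that share a block with $w$ or $\sigma w$. For each such set, the blocks containing $w$ or $\sigma w$ sum to an expression~\eqref{eq:LLE} or~\eqref{eq:QLE}. Neither this expression nor its derivatives in the other variables have a pole along $w=b$. The remaining blocks, which include all the factors $W_2^{\reg}$, do not depend on $w$. So $F$ has no pole along $w=b$.

It follows that $(x(w)-x(z))^NF$ is a holomorphic function of $x(w)$ and $x(z)$ for some $N$. Hence the Laurent coefficients of $F$ in $t=x(w)-x(z)$ are holomorphic functions of $x(z)$. By~\eqref{eq:OPE}, this is the claim.
\end{proof}

In particular, regularity is preserved by multiplication by $S\coloneqq J_1+J_2$ or any of its derivatives, and by the operator $L\coloneqq[t^0]\,\sJ_1(t)\sJ_2(t)$.

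\subsection{Regularity of the vertex operator}
Let $V_i\in\cA[[s]]$ be $V$ with $J$ replaced by $J_i$.

\begin{proposition}\label{prop:regular}
All coefficients of $V_1+V_2$ are regular.
\end{proposition}

\begin{proof}
Since $D$ preserves regularity, we may replace $V_i$ by
\begin{equation}
\Psi_i\coloneqq e^{sD/2}V_i=\exp\Big(\sum_{j\geq0}\frac{s^{j+1}}{(j+1)!}J_i^{(j)}\Big).
\end{equation}
Put $\nabla=\partial_s-D$ and $\Theta=(e^{sD}-1-sD)/s$. From $\partial_s\Psi_1=(e^{sD}J_1)\Psi_1$ and $D\Psi_1=(e^{sD}J_1-J_1)\Psi_1$ we get
\begin{equation}\label{eq:nabla}
\nabla\Psi_1=J_1\Psi_1,\qquad(\nabla^2+s^{-1}D)\Psi_1=(J_1^2+\Theta J_1)\Psi_1.
\end{equation}
On the other hand,
\begin{equation}
L\Psi_1=[t^0]\Big(e^{tD}J_1+\sum_{j\geq0}\frac{s^{j+1}}{t^{j+2}}\Big)(e^{tD}J_2)\Psi_1=(J_1J_2+\Theta J_2)\Psi_1.
\end{equation}
Adding this to the second equation in~\eqref{eq:nabla}, we see that $\Psi_1$ solves
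\begin{equation}\label{eq:BPZ}
(\nabla^2+s^{-1}D+L)\Psi=S\,\nabla\Psi+(\Theta S)\Psi.
\end{equation}
This equation is linear and symmetric in the two sheets, so it also holds for $\Psi=\Psi_1+\Psi_2=\sum_r\psi_rs^r$. Its coefficient of $s^r$, $r\geq 0$, expresses $(r+2)(r+1)\psi_{r+2}$ through $\psi_0,\dots,\psi_{r+1}$ by means of $D$, $L$, and multiplication by $S$ and its derivatives. Since $\psi_0=2$ and $\psi_1=S$ are regular, all $\psi_r$ are regular by induction.
\end{proof}

\begin{corollary}\label{cor:residue}
For every integer $k$ and every $\bJ$ we have $\Res_{z=b}X^{-k}\langle V(z)\bJ\rangle\,dx=0$.
\end{corollary}

\begin{proof}
Pull-back by $\sigma$ preserves $X$, $dx$, and residues at $b$. So twice this residue is the residue of the holomorphic form $X^{-k}\langle(V_1+V_2)(z)\bJ\rangle\,dx$.
\end{proof}

\section{Ward identities}\label{sec:ward}

We now prove Theorem~\ref{thm:ward} by applying the residue theorem to the form in Corollary~\ref{cor:residue}.

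\subsection{Notation and conventions}
Choose a small disk $\{|X|\leq\varepsilon\}$ around $z=0$, and take $z_1,\dots,z_n$ in it with $0<|X_1|<\dots<|X_n|<\varepsilon$.

For a function $F(w)$, let $\int F$ denote the value of $\frac{\zeta(sD)}{D}F$ at $w=z$. This is the Taylor series in $s$ of the integral of $F\,dx$ from $x(z)-s/2$ to $x(z)+s/2$. Thus $V(z)={:}\exp\int J{:}$. For $I\subseteq\set n$ put
\begin{equation}
\Phi_I(z)\coloneqq\sum_{m\geq1}\frac1{m!}\int\!\cdots\!\int W_{m+|I|}(w_1,\dots,w_m,z_I),
\end{equation}
where all the $w_j$ are integrated, and $W_2$ is replaced by $W_2^{\reg}$ if $I=\emptyset$. Sorting the blocks in~\eqref{eq:moments} by the $z_i$ that they contain, we obtain from the exponential formula
\begin{equation}\label{eq:V}
\langle V(z)\bJ\rangle=e^{\Phi_\emptyset(z)}\sum_{\pi}\prod_{I\in\pi}\big(W_{|I|}(z_I)+\Phi_I(z)\big),
\end{equation}
where $\pi$ runs over the set partitions of $\set n$.

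For a local coordinate $\xi$, put $\xi_\pm=e^{\pm sD/2}\xi$. The fundamental theorem of calculus gives
\begin{equation}\label{eq:K}
K_\xi\coloneqq\exp\Big(\frac12\iint D_{w_1}D_{w_2}\log\frac{\xi(w_1)-\xi(w_2)}{x(w_1)-x(w_2)}\Big)=\frac{s\sqrt{D\xi_+\,D\xi_-}}{\xi_+-\xi_-}=1+O(s).
\end{equation}
For $\xi=z$ the integrand is the genus zero part of $W_2^{\reg}$, so $K_z$ is one of the factors of $e^{\Phi_\emptyset}$. For $\xi=X$ we have $K_X=s/\zeta(s)$.

\subsection{Guide to the proof}
Lemma~\ref{lem:rational} shows that for $s=u\hbar$ the correlator~\eqref{eq:V} is $e^{uy}$ times a rational function of $z$, and evaluates this function at $A^{\pm1}$. Lemma~\ref{lem:origin} identifies its expansion at the origin with the action of $\Gamma$ on $Z^{\TR}$. Finally we take $u=-kf$. For this value the multivalued factors cancel, since $X^{-k}e^{uy}=z^{-k}$.

\subsection{Rationality and the logarithmic singularities}

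\begin{lemma}\label{lem:rational}
For $s=u\hbar$ we have $\langle V(z)\bJ\rangle=e^{uy(z)}G(z)$, where $G$ is a Laurent series in $\hbar$. Its coefficients are polynomials in $u$ and rational functions of $z\in\C P^1$, with poles only at the zeros of $dx$ and at $z_1,\dots,z_n$. If $a=A^{\pm1}$ and $\rho=\Res_{z=a}dx$, then
\begin{equation}\label{eq:Ga}
G(a)=\frac{s}{\rho\,\zeta(s/\rho)}\,\langle\bJ\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Each integration contributes a factor of $\hbar$, so the term of $\Phi_I$ containing $W_{g,m+|I|}$ is $O(\hbar^{2g-2+2m+|I|})$. Hence $\Phi_\emptyset-uy$ and the $\Phi_I$ with $I\neq\emptyset$ are power series in $\hbar$ without constant term. Each of their coefficients is a finite sum and is polynomial in $u$.

Let $\cO$ be the ring of rational functions of $z$ with poles only at the stated points. The vector field $D$ has poles only at the zeros of $dx$, and it vanishes at the poles of $dx$. So $D\cO\subseteq\cO$, and all functions in $D\cO$ vanish at $a$. There are three kinds of terms.

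\begin{enumerate}
\item Apart from $uy$, the function $W_{0,1}=y$ contributes multiples of $D^{2j}y$ with $j\geq1$. The poles of $dy$ are simple and are also poles of $dx$, so $Dy\in\cO$. Therefore these terms lie in $\cO$ and vanish at $a$.

\item The functions $W_{0,2}(w_1,z_i)$, and $W_{g,m+|I|}$ with $2g-2+m+|I|>0$, come from rational differentials that are holomorphic when the $w_j$ approach the poles of $dx$. After division by $\prod_jdx(w_j)$ they vanish there. So their contributions also lie in $\cO$ and vanish at $a$.

\item The genus zero part of $W_2^{\reg}$ contributes the factor $K_z$. By~\eqref{eq:K}, its coefficients are polynomials in the functions $D^jz/Dz=\frac{d}{dz}D^{j-1}z$, $j\geq1$. These lie in $\cO$, since $D^{j-1}z=O(z)$ at infinity. Near $a$ we have $D^jz=\rho^{-j}(z-a)+O((z-a)^2)$. So at $z=a$ we get $Dz_\pm/Dz=e^{\pm s/(2\rho)}$ and $(z_+-z_-)/Dz=\rho\,\zeta(s/\rho)$, whence $K_z(a)=s/(\rho\,\zeta(s/\rho))$.
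\end{enumerate}
Substitution in~\eqref{eq:V} proves the lemma.
\end{proof}

\subsection{Expansion at the origin}
Put $\alpha(X)\coloneqq\sum_{j\neq0}\alpha_jX^j$.

\begin{lemma}\label{lem:origin}
In the domain $0<|X_1|<\dots<|X_n|<|X|\leq\varepsilon$ we have the Laurent expansions
\begin{align}
\langle\bJ\rangle&=\langle0|\,\alpha(X_1)\cdots\alpha(X_n)\,Z^{\TR},\label{eq:originJ}\\
\langle V(z)\bJ\rangle&=\frac{s}{\zeta(s)}\,\langle0|\,\alpha(X_1)\cdots\alpha(X_n)\,\Gamma(X,s)\,Z^{\TR}.\label{eq:originV}
\end{align}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_++\alpha_-$, where $\alpha_+$ contains the terms with $j>0$. Then $\langle0|\alpha_-=0$, and
\begin{equation}
[\alpha_+(X_1),\alpha_-(X_2)]=\sum_{j\geq1}j\Big(\frac{X_1}{X_2}\Big)^j=\frac{X_1X_2}{(X_1-X_2)^2}.
\end{equation}
Let $W_2^\circ$ be $W_2$ minus this function. By~\eqref{eq:ZTR}, the expression $\langle0|\alpha_+(X_1)\cdots\alpha_+(X_m)Z^{\TR}$ is the sum~\eqref{eq:moments} with every $W_2$ replaced by $W_2^\circ$. On the right hand side of~\eqref{eq:originJ}, move all $\alpha_-$ to the left. The commutators turn each $W_2^\circ$ back into $W_2$, which proves~\eqref{eq:originJ}.

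The same computation applies in the presence of $\Gamma=\exp(\int\alpha_-)\exp(\int\alpha_+)$, except that no commutators arise between two factors inside $\Gamma$. So $\langle0|\alpha(X_1)\cdots\alpha(X_n)\Gamma Z^{\TR}$ is given by~\eqref{eq:V}, with $W_2^\circ$ in place of $W_2^{\reg}$ in $\Phi_\emptyset$. The difference $W_2^{\reg}-W_2^\circ$ is the integrand of~\eqref{eq:K} for $\xi=X$. This accounts for the factor $K_X=s/\zeta(s)$ in~\eqref{eq:originV}.
\end{proof}

\subsection{Proof of the Ward identities}

\begin{proof}[Proof of Theorem~\ref{thm:ward}]
Corollary~\ref{cor:residue} and Lemma~\ref{lem:origin} are identities of power series in $s$. After the substitution $s=u\hbar$, each coefficient of $\hbar$ in them is an entire function of $u$, by Lemma~\ref{lem:rational}. We may therefore set $u=-kf$, that is, $s=-kf\hbar$. Then
\begin{equation}
\Omega\coloneqq X^{-k}\langle V(z)\bJ\rangle\,dx=z^{-k}G(z)\,dx
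\end{equation}
is a series of rational $1$-forms on $\C P^1$, so its residues sum to zero.

There is no pole at $\infty$, because $k\geq1$. The residues at the zeros of $dx$ vanish by Corollary~\ref{cor:residue}. At $A$ and $A^{-1}$ we have $s/\rho=k\hbar$ and $s/\rho=-k\hbar$, respectively, so~\eqref{eq:Ga} gives
\begin{equation}
\Res_{z=A}\Omega+\Res_{z=A^{-1}}\Omega=s\,\frac{A^{-k}-A^{k}}{\zeta(k\hbar)}\,\langle\bJ\rangle=-s\,p_k^*\,\langle\bJ\rangle.
\end{equation}
The remaining poles $0,z_1,\dots,z_n$ lie inside the circle $|X|=\varepsilon$. By~\eqref{eq:originV} and~\eqref{eq:bosonization}, their residues add up to
\begin{equation}
\frac1{2\pi i}\oint_{|X|=\varepsilon}X^{-k}\langle V(z)\bJ\rangle\frac{dX}{X}=s\,\langle0|\,\alpha(X_1)\cdots\alpha(X_n)\,\cE_k(s)\,Z^{\TR}.
\end{equation}
Using~\eqref{eq:originJ} and dividing by $s$, we obtain
\begin{equation}
\langle0|\,\alpha(X_1)\cdots\alpha(X_n)\,\big(\cE_k(-kf\hbar)-p_k^*\big)Z^{\TR}=0\qquad\text{for all }n\geq0.
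\end{equation}
The coefficients of $X_1^{\mu_1}\cdots X_n^{\mu_n}$ with all $\mu_i\geq1$ show that $(\cE_k(-kf\hbar)-p_k^*)Z^{\TR}$ vanishes at $p=0$ together with all its derivatives. This proves Theorem~\ref{thm:ward}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The number of logarithms in $y$ played no role. Let $y=\sum_jc_j\log(1-z/a_j)$ be a finite sum with distinct $a_j\in\C^*$ and $c_j\neq0$. Let $f\in\C^*$ satisfy $f\sum_jc_j\neq1$, and assume that the zeros of $dx$ are simple. Then $\Res_{z=a_j}dx=-fc_j$, and the same proof gives Theorem~\ref{thm:main} with $p_k^*=-\sum_ja_j^{-k}/\zeta(k\hbar/c_j)$. Compare the families of hypergeometric tau functions treated in~\cite{BDKS2,ABDKS3}.
\end{remark}

\end{document}
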